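\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\N{\mathbb{N}}
\def\e{\varepsilon}\def\k{\kappa}\def\z{\zeta}\def\a{\alpha}\def\g{\gamma}
\def\D{\Delta}\def\dq{\delta_q}\def\sq{\sigma_q}\def\ii{\mathrm{i}}
\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cN{\mathcal{N}}
\def\wt{\widetilde}
\newcommand{\step}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}
\title{Confluence to all orders of $q$-Borel-Laplace sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
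We study a family of linear $q$-difference equations with analytic coefficients, $q>1$, that degenerates to a linear differential equation without change of Newton polygon. We prove that in every non singular direction, the $q$-Borel-Laplace sum of a formal solution converges to the classical multisum on a sector of opening $2\pi/k$, where $k$ is the largest slope. If the family is analytic in $q$, the $q$-sum has a Gevrey expansion of order one in powers of $\log q$, whose coefficients are classical multisums. The opening and the Gevrey order are optimal, and the statement is false without the assumption on the Newton polygon.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

At an irregular singularity, the power series solutions of a linear differential equation usually diverge, and Borel-Laplace summation turns them into analytic solutions on sectors. Linear $q$-difference equations have a parallel theory. When a family of such equations degenerates to a differential equation as $q\to1$, one expects the $q$-sums to tend to the classical sum. This is called confluence. We prove it for analytic coefficients and any number of slopes, we find the sector on which it takes place, and we show that it holds to all orders in $\log q$. We also show that our one structural assumption, which concerns the Newton polygon, cannot be dropped.

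\begin{center}$\ast\ast\ast$\end{center}

For $q>1$, put $\e:=\log q$, $\sq f(z):=f(qz)$, $\dq:=(\sq-1)/(q-1)$ and $\delta:=z\frac{d}{dz}$. Sauloy \cite{Sa} proved confluence for Fuchsian systems. Divergent basic hypergeometric series were treated through explicit formulas by Zhang \cite{Z02}, Dreyfus \cite{Dr1} and Adachi \cite{Ad}. Di Vizio and Zhang \cite{DVZ} obtained Borel sums of level one as limits of convergent series, with $q<1$.

The closest result to ours is Theorem 4.5 of Dreyfus \cite{Dr1}. It concerns equations with polynomial coefficients that converge at the rate $O(q-1)$, and whose positive slopes are those of the limit equation. It asserts that an iterated $q$-Borel-Laplace sum in the direction $d$ converges to the multisum for $|\arg z-d|<\pi/2k'$. Here $k'$ is an auxiliary integer, larger than the slopes and than the degrees of the coefficients, and $d$ avoids a finite set that contains the singular directions. Dreyfus points out that the problem is local and that polynomial coefficients are required by his proof. In \cite{Dr3} he proves confluence, for particular families, of the solutions of Ramis, Sauloy and Zhang. For fixed $q$, the various $q$-sums are compared in \cite{DVZ} and, for equations of order two, in \cite{MO}.

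\begin{center}$\ast\ast\ast$\end{center}

Here is a special case of our main result, Theorem \ref{main}. Let $b_0,\dots,b_m\in\C\{z\}$, let $k>0$ be the largest slope of $\sum b_i\delta^i$, and let $d$ be a non singular direction of this operator. Let $\hat h(z,q)$ be a power series solution of $\sum b_i\dq^i\hat h=0$ whose coefficients are holomorphic at $q=1$, and expand it as $\hat h=\sum_n\e^n\wt h_n(z)$. Then each $\wt h_n$ has a multisum $\wt S^d\wt h_n$, and the $q$-Borel-Laplace sum of $\hat h$ satisfies
$$\Big|S_q^{[d]}\hat h-\sum_{n<N}\e^n\,\wt S^d\wt h_n\Big|\le C^{N+1}N!\,\e^N\qquad(N\in\N)$$
on each compact subset of a sector $\{|\arg z-d|<\pi/k,\ 0<|z|<\rho\}$. The case $N=1$ is confluence with error $O(q-1)$, and optimal truncation gives an exponentially small error.

Compared with \cite{Dr1}, the coefficients are arbitrary analytic germs, only the singular directions are excluded, the sector is more than twice as wide, and the limit is replaced by a complete expansion. In Theorem \ref{main} the $b_i$ may depend on $q$, and confluence itself needs no rate of convergence.

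Two points of \cite{Dr1} have to be amended along the way. The transformations of order $k$ must be taken in base $q^k$ (Remark \ref{compare}). Moreover, equality of the sets of slopes does not suffice (Example \ref{blow}), so we assume equality of the Newton polygons. This is automatic when the $b_i$ do not depend on $q$. One would like to make no assumption of this kind, but Proposition \ref{necessary} shows that a single small monomial outside the polygon can destroy confluence.

Several of our tools are borrowed. Continuing the Borel transforms by Volterra equations is Braaksma's method \cite{Br}. The Gaussian kernel comes from \cite{Z99,MZ}, discrete kernels from \cite{Z02,Dr2}, and the link with $q$-factorials from \cite{DVZ}. Away from singular points, Gevrey expansions in the step and exponentially close solutions are familiar from the work of Fruchard and Sch\"afke \cite{FS}. Our main steps are a bound for the inverse of the $q$-difference operator that is uniform in $q$ (Proposition \ref{uniform}), an enlargement of the sector by means of the equation (Lemma \ref{wide}), and a deformation of the summation parameter to $q=1$ while the equation is kept fixed (\S\ref{sexp}).

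\begin{center}$\ast\ast\ast$\end{center}

Notation for differential equations is fixed in \S\ref{s1}, the $q$-sums are defined in \S\ref{s2}, and the theorem is stated in \S\ref{s3}. Two lemmas of complex analysis occupy \S\ref{s4}. The theorem is proved in \S\ref{s5}, and its optimality in \S\ref{s6}. Throughout, $C$ and $c$ denote positive constants, independent of $q$, that may change from line to line.

\section{Summation of solutions of linear differential equations}\label{s1}

Let $\wt\D=\sum_{i=0}^m\wt b_i\delta^i$, with $\wt b_i=\sum_a\wt b_{i,a}z^a\in\C\{z\}$, $m\ge1$ and $\wt b_m\ne0$. Its Newton polygon is the convex hull of the points $(i,a)\in\N^2$ such that $\wt b_{i',a'}\neq0$ for some $i'\ge i$, $a'\le a$. Let $\cN$ be the set of its integer points. After division by a power of $z$, we suppose that the indicial polynomial $\sum\wt b_{i,0}s^i$ is not zero.

We fix positive rationals $k_1<\dots<k_r$, $r\geq1$, called \emph{levels}, that include all the positive slopes of the polygon. One may take the slopes themselves, if there are any. Put $\a_j:=1/k_j$, $\a_{r+1}:=0$, and
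$$\frac1{\k_j}:=\a_j-\a_{j+1},\qquad c_j:=\max_{(i,a)\in\cN}(i-\a_ja),\qquad \wt\chi_j(\z):=\sum_{i-\a_ja=c_j}\wt b_{i,a}\z^a .$$
Thus $\k_r=k_r$, $c_{r+1}=m$, and $c_1\ge0$ is the degree of the indicial polynomial. For $j\le r$, the lines $i-\a_ja=c_j$ and $i-\a_{j+1}a=c_{j+1}$ meet at a vertex of the polygon. Its ordinate $a_j$ is the degree of $\wt\chi_j$, and
\begin{equation}\label{cj}c_{j+1}=c_j+a_j/\k_j.\end{equation}
A direction $d\in\R$ is \emph{singular} if it is an argument of a non zero root of one of $\wt\chi_1,\dots,\wt\chi_r$. Sectors and rays are taken on the Riemann surface $\wt\C$ of the logarithm.

\begin{defi}\label{classical}
Let $\wt u=\sum u_nz^n$. Put $\wt u^{(1)}:=\sum u_n\z^n/\prod_j\Gamma(1+n/\k_j)$ and, for small $z$,
$$\wt u^{(j+1)}(z):=\int_0^\infty\wt u^{(j)}(zt^{1/\k_j})e^{-t}dt .$$
The series is \emph{multisummable} in the direction $d$ if $\wt u^{(1)}$ converges and if, for $j=1,\dots,r$ in turn, $\wt u^{(j)}$ continues to an infinite sector around $d$, where it is $O(\exp(C|\z|^{\k_j}))$. Its sum is $\wt S^d\wt u:=\wt u^{(r+1)}$.
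\end{defi}

This is Balser's description of the multisum by iterated Laplace integrals. The sum does not change when levels are added \cite[Chapters 6 and 7]{Ba}, and it is the function $\wt S^d$ of \cite{Dr1}.

\section{The $q$-Borel and $q$-Laplace transformations}\label{s2}

Let $1<q\le2$, $[s]:=(q^s-1)/(q-1)$, $[n]_q^!:=[1]\cdots[n]$ and $(x;P)_\infty:=\prod_{n\ge0}(1-xP^n)$. For a rational $\k>0$, put $P:=q^{-\k}$, $\lambda_\k:=\frac\e2-\frac1\k\log(q^\k-1)$ and
\begin{equation}\label{gamma}
\g_\k(s):=e^{\lambda_\k s+\e s^2/2\k}\,\frac{(P;P)_\infty}{(Pq^{-s};P)_\infty}\qquad(s>-\k).
\end{equation}
This is Moak's function $\Gamma_{q^\k}(1+s/\k)$, see \cite{Mo}, and $\g_\k(\k n)=[n]^!_{q^\k}$. It equals $q^{s(s-\k)/2\k}\Gamma_P(1+s/\k)$, so it tends to $\Gamma(1+s/\k)$ as $q\to1$, by \cite[\S1.10]{GR}. By Euler's identity, the quotient in (\ref{gamma}) is $\sum_{n\ge0}\pi_nq^{-ns}$, where the $\pi_n:=P^n(P^{n+1};P)_\infty$ are positive and have sum $1$. Put
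$$G_\k(t):=\sqrt{\frac{\k}{2\pi\e}}\,e^{-\k t^2/2\e},\qquad K_\k(t):=\sum_{n\ge0}\pi_nG_\k(t-\lambda_\k+n\e),\qquad E_\k(t):=\sum_{n\ge1}\frac{t^n}{\g_\k(n)} .$$
The function $K_\k$ is entire and positive on $\R$, and for real $t,\theta$,
\begin{equation}\label{kernel}
\int_\R e^{st}K_\k(t)dt=\g_\k(s),\qquad |K_\k(t+\ii\theta)|\le e^{\k\theta^2/2\e}K_\k(t).
\end{equation}
Let $\ell>0$ be such that $\e$ and $\e/\k$ belong to $\ell\Z$. By Poisson's formula,
$$\Theta(x):=\ell\sum_{t\in\ell\Z}K_\k(t-x)=\ell\sum_{t\in\ell\Z}G_\k(t-x-\lambda_\k)=\sum_{n\in\Z}e^{-2\pi^2n^2\e/\k\ell^2+2\pi\ii n(x+\lambda_\k)/\ell}.$$
So $\Theta$ is $\ell$-periodic, and for each $\theta<\pi/\k$,
\begin{equation}\label{theta}\Theta(x)=1+O(e^{-c/\e})\quad\text{for }|\mathrm{Im}\,x|\le\theta.\end{equation}

\begin{defi}
Write $z=e^{\ii d+x}$. The continuous and the discrete $q$-Laplace transforms of order $\k$ of a function $\phi$ are
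$$\cL^d_{q,\k}\phi(z):=\int_\R\phi(e^{\ii d+t})K_\k(t-x)dt,\qquad \cL^{[d]}_{q,\k}\phi(z):=\frac{\ell}{\Theta(x)}\sum_{t\in\ell\Z}\phi(e^{\ii d+t})K_\k(t-x).$$
\end{defi}

\begin{lem}\label{laplace}
(1) For real $x$, each transform has the form $\int\phi(ze^t)d\mu(t)$, where the probability measure $\mu$ depends only on $x$ modulo $\ell$. We have $\int e^{st}d\mu=\g_\k(s)\Pi(s)$, with $\Pi(s+1)=\Pi(s)$ and $\Pi(0)=1$. In particular $\z^n$ is sent to $\g_\k(n)z^n$.

(2) If $|\phi(\z)|\le E_\k(R|\z|)$ on the ray $d$, then $\cL^d_{q,\k}\phi$ and $\Theta\,\cL^{[d]}_{q,\k}\phi$ are holomorphic on $\{z\in\wt\C,\ |z|<1/2R\}$, and bounded there by $CR|z|e^{\k(\arg z-d)^2/2\e}$.

(3) If $\phi$ is holomorphic and satisfies this bound on a sector around $d$, then for $z$ in the sector with $|z|<1/2R$, we have $\cL^d_{q,\k}\phi(z)=\int\phi(ze^t)K_\k(t)dt$ and $|\cL^d_{q,\k}\phi(z)|\le2R|z|$.
\end{lem}

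\begin{proof}
In the continuous case $\Pi=1$. In the discrete case, the identity $e^{st}G_\k(t)=e^{\e s^2/2\k}G_\k(t-\e s/\k)$ gives $\Pi(s)=\Theta(x+\e s/\k)/\Theta(x)$. Hence $\int E_\k(R|z|e^t)d\mu=\sum_{n\ge1}(R|z|)^n$, and (2) follows from (\ref{kernel}). The formula in (3) holds on the ray, and both of its sides are holomorphic.
\end{proof}

Let $M_j:=\g_{\k_j}\cdots\g_{\k_r}$, $M_{r+1}:=1$ and $E_j:=E_{\k_j}$. With the order $\k_j$ we always use the step $\ell_j:=\e/\nu_j$, where $\nu_j$ is the least positive integer such that $\nu_j\a_j$ and $\nu_j\a_{j+1}$ are integers.

\begin{defi}\label{qsum}
The $q$-Borel transform of $\hat u=\sum u_nz^n$ is $u^{(1)}:=\sum u_n\z^n/M_1(n)$. Put $u^{(j+1)}:=\cL^d_{q,\k_j}u^{(j)}$. Suppose that $u^{(1)}$ converges and that, for $j=1,\dots,r$ in turn, $u^{(j)}$ continues to an infinite sector around $d$, where $|u^{(j)}|\le J(1+E_j(R|\z|))$ for some $J,R$. Then $S^d_q\hat u:=u^{(r+1)}$ is the \emph{continuous sum} of $\hat u$. The operators $\cL^{[d]}_{q,\k_j}$ define in the same way functions $u^{[j]}$ and the \emph{discrete sum} $S^{[d]}_q\hat u:=u^{[r+1]}$.
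\end{defi}

By termwise integration, both sums leave a convergent series unchanged.

\begin{rem}\label{compare}
(1) The relation $\g_1(s+1)=[s+1]\g_1(s)$ means that $(1+(q-1)e^t)K_1(t)=qK_1(t-\e)$. The function $e^t/e_q(qe^t)$, where $e_q(z)=\sum z^n/[n]^!_q$, satisfies the same relation, so the two are proportional on each coset of $\e\Z$. Therefore, for the single level $1$, our discrete sum is exactly the composite $\cL^{[d]}_{q,1}\circ\hat{\mathcal B}_{q,1}$ of \cite{Dr1}.

(2) We have
\begin{equation}\label{quasi}G_\k(t-2\pi\ii)=e^{(2\pi^2+2\pi\ii t)\k/\e}G_\k(t).\end{equation}
If $k_r$ is an integer, then $\ell_r=\e/k_r$, and this factor cancels in the last discrete transform. The discrete sum is then a single-valued meromorphic function on a punctured disc, as in \cite{Dr1}. This can always be arranged by adding a level.

(3) In order $k$, \cite[Definition 3.1]{Dr1} divides by $[n/k]^!_q$ instead of $[n/k]^!_{q^k}$. For an equation of slope $1$, the orders used there satisfy $\wt\k_i\ge2$ and $\sum1/\wt\k_i=1$, so the total divisor is at most $q^{n^2/4+O(n)}$. The $q$-Euler series, whose coefficients have size $q^{n^2/2+O(n)}$, would remain divergent. This forces the change of base. Our finer spirals also make it unnecessary to split the series into residue classes.
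\end{rem}

\section{Statement of the main result}\label{s3}

Let $U\subset\C$ be an open set, star-shaped with respect to $0$, and let $\D_q=\sum_{i=0}^mb_i(z,q)\dq^i$. Its Newton polygon is defined from the $b_i(\cdot,q)$ as in \S\ref{s1}. Our assumptions are the following.
\begin{trivlist}
\item \textbf{(H1)} The $b_i(\cdot,q)$ are holomorphic on $U$ and tend to the $\wt b_i$, locally uniformly, as $q\to1$.
\item \textbf{(H2)} For $q$ close to $1$, the operators $\D_q$ and $\wt\D$ have the same Newton polygon.
\item \textbf{(H3)} The series $\hat h=\sum h_n(q)z^n$ satisfies $\D_q\hat h=0$ and tends coefficientwise to a series $\wt h$.
\end{trivlist}
For the expansion we add:
\begin{trivlist}
\item \textbf{(H4)} The $b_i$ are holomorphic near $U\times\{1\}$, and each $h_n$ is holomorphic at $q=1$.
\end{trivlist}
Under \textbf{(H4)} we write $\hat h=\sum_n\e^n\wt h_n(z)$, coefficientwise in $z$, so that $\wt h_0=\wt h$. Let $\Omega_d$ be the set of $z\in\wt\C$ such that
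$$|\arg z-d|<\frac{\pi}{k_r},$$
and such that the segment $]0,z]$ projects into $U$ and meets no zero of $\wt b_m$. It is open and connected.

\begin{theo}\label{main}
Assume \textbf{(H1)} to \textbf{(H3)}. Let $d$ be a non singular direction and let $\mathcal K\subset\Omega_d$ be compact.

(1) For $q$ close to $1$, the sums $S^d_q\hat h$ and $S^{[d]}_q\hat h$ exist and are solutions of $\D_qy=0$. On the ray $d$, the constants $J,R$ of Definition \ref{qsum} do not depend on $q$. Both sums continue holomorphically to $\mathcal K$, and uniformly on $\mathcal K$,
$$\lim_{q\to1}S^{[d]}_q\hat h=\lim_{q\to1}S^d_q\hat h=\wt S^d\wt h,\qquad S^{[d]}_q\hat h-S^d_q\hat h=O(e^{-c/\e}).$$

(2) Assume also \textbf{(H4)}. Then each $\wt h_n$ is multisummable in the direction $d$, and its sum continues to $\Omega_d$. There are $C>0$ and $q_0>1$ such that, for $1<q<q_0$ and all $N\in\N$,
$$\sup_{\mathcal K}\Big|S^{[d]}_q\hat h-\sum_{n<N}\e^n\,\wt S^d\wt h_n\Big|\le C^{N+1}N!\,\e^N .$$
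The same estimate holds for $S^d_q\hat h$.
\end{theo}

\section{Lemmas on families of holomorphic functions}\label{s4}

The first lemma turns the crude bound of Lemma \ref{laplace}(2) into a bound on $\Omega_d$.

\begin{lem}\label{wide}
Assume \textbf{(H1)} and fix $\rho>0$. For $q$ close to $1$, let $y$ be a solution of $\D_qy=0$, holomorphic on $\{z\in\wt\C,\ |z|<\rho\}$, with $|y(z)|\le Ce^{k_r(\arg z-d)^2/2\e}$. Then on each compact subset of $\Omega_d$, $y$ is holomorphic for $q$ close to $1$ and is $O(\e^{-m})$. It is $O(1)$ there if moreover $|y|\le C$ on a fixed sector of radius $\rho$ around $d$.
\end{lem}

\begin{proof}
View $Y:=(y,\dq y,\dots,\dq^{m-1}y)$ as a function of $x=\log z-\ii d$. In any fixed vertical strip of finite width, far enough to the left,
\begin{equation}\label{system}Y(x+\e)-Y(x)=\e A(x)Y(x),\qquad\|A(x)\|\le A_0,\end{equation}
with $A_0>0$ independent of $q$, and $\|Y(x)\|\le C\e^{-m}e^{k_r(\mathrm{Im}\,x)^2/2\e}$. Let $B\ge1$ bound $\|Y\|$ on the part $|\mathrm{Im}\,x|\le\e$ of the strip. We may take $B=C\e^{-m}$, and $B=C$ under the additional assumption, by Cauchy's inequalities.

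Put $H:=2\pi/k_r$, and let $x=u+\ii\theta$ with $0\le\theta\le H$. As in the proof of the Abel-Plana formula, we write
$$Y(x)=\frac1\e\oint\frac{Y(w)\,dw}{1-e^{-2\pi\ii(w-x)/\e}},$$
along the rectangle with sides $\mathrm{Re}\,w=u\pm\e/2$, $\mathrm{Im}\,w=-\e$ and $\mathrm{Im}\,w=H+\e$. The kernel is $\e$-periodic, so the vertical sides combine by (\ref{system}). For $H\le\mathrm{Im}\,w\le H+\e$ we have $\|Y\|\le C\e^{-m}e^{\pi H/\e}$, and on this part of the contour the kernel is $O(e^{-2\pi(H-\theta)/\e})$. Hence
\begin{equation}\label{abel}
\|Y(u+\ii\theta)\|\le CB+C\e^{-m}e^{\pi(2\theta-H)/\e}+A_0\int_0^H\frac{\|Y(u-\e/2+\ii v)\|}{1+e^{2\pi(v-\theta)/\e}}dv .
\end{equation}
Fix $0<\theta_1<H/2$, choose $\lambda<2\pi$ with $\lambda(H-\theta_1)>\pi H$, and put
$$\omega(\theta):=e^{8A_0\theta}\big(1+e^{\lambda(\theta-\theta_1)/\e}\big),\qquad\mu(u):=\max_{0\le\theta\le H}\frac{\|Y(u+\ii\theta)\|}{\omega(\theta)}.$$
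The function $\lambda(\theta-\theta_1)-\pi(2\theta-H)$ decreases and is positive at $H$, so the second term of (\ref{abel}) is at most $C\omega(\theta)$. The ratio $\omega(v)/\omega(\theta)$ is at most $e^{8A_0(v-\theta)}$ for $v\le\theta$, and at most $e^{(8A_0+\lambda/\e)(v-\theta)}$ for $v\ge\theta$. So the last term is at most $(\frac18+O(\e))\omega(\theta)\mu(u-\e/2)$. We obtain $\mu(u)\le CB+\frac14\mu(u-\e/2)$. Apply this twice and use $\mu(u-\e)\le2\mu(u)$, which follows from (\ref{system}). The result is $\mu(u)\le CB$.

Thus $\|Y\|\le CB$ for $0\le\theta\le\theta_1$, and by symmetry for $|\theta|\le\theta_1$. Any compact subset of $\Omega_d$ is reached from such a region in $O(1/\e)$ steps of (\ref{system}), along which $A$ remains bounded. This multiplies the bound by a constant.
\end{proof}

The second lemma is a Vitali theorem for Gevrey expansions. Its proof follows the classical use of polynomial approximation in Bernstein's theorem on separate analyticity. Discs are taken in the coordinate $\log z$.

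\begin{lem}\label{gevrey}
Let $\Omega\subset\wt\C$ be a domain. Suppose that near each compact subset of $\Omega$, the functions $y_\e$ are holomorphic and uniformly bounded for small $\e>0$. Suppose that a closed disc $D\subset\Omega$ has the following property.

$(\ast)$ There are $C,c>0$ and, for each large $N$, a function $F_N(z,\e)$ holomorphic on $D\times\{|\e|<c/N\}$, such that $|F_N|\le C^N$ there, and $|y_\e-F_N|\le Ce^{-cN}$ for $0<\e<c/N$.

Then there are holomorphic functions $f_n$ on $\Omega$ such that, on each compact set, $|y_\e-\sum_{n<p}f_n\e^n|\le C^{p+1}p!\,\e^p$ for all small $\e$ and all $p$. On $D$, we have $n!f_n=\lim_N\partial_\e^nF_N(\cdot,0)$.
\end{lem}

\begin{proof}
Let $D'\subset\Omega$ be a closed disc concentric with $D$, and let $\Pi_N$ take the Taylor polynomial of degree $<N$ at the centre. By Cauchy's inequalities, $\sup_{D'}|\Pi_Nf|\le B^N\sup_D|f|$ for some $B$, and $|y_\e-\Pi_Ny_\e|$ decays geometrically on $D'$, uniformly in $\e$. If $L$ is an integer with $e^{cL}>2B$, the functions $\Pi_NF_{LN}$ show that $D'$ satisfies $(\ast)$. The property also passes to smaller discs. By connectedness it holds near every point, and it suffices to prove the estimate on $D$.

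Put $H_N:=F_{N+1}-F_N$ for $N\ge N_0$. It is at most $2C^{N+1}$ on the disc $|\e|<c/(N+1)$, and at most $2Ce^{-cN}$ on one of its radii. The harmonic measure of a radius tends to $1$ at the centre. So the two constants theorem gives $c'\in]0,c[$ such that $|H_N|\le Ce^{-cN/2}$ for $|\e|\le c'/N$. Let $f_n$ be the sum of the $n$-th Taylor coefficients of $F_{N_0}$ and of all the $H_N$. With $M:=\lfloor c'/2\e\rfloor$, we have
$$y_\e=F_{N_0}+\sum_{N_0\le N<M}H_N+O(e^{-cM}).$$
For $N<M$, the Taylor remainder of order $p$ of $H_N$ is at most $2Ce^{-cN/2}(N\e/c')^p$. For $N\ge M$ we have $N\e/c'\ge1/4$, so the Taylor polynomial of $H_N$ of degree $<p$ is at most $Ce^{-cN/2}(8N\e/c')^p$. We conclude by summing over $N$, since $\sum_NN^pe^{-cN/2}\le C^{p+1}p!$ and $e^{-cM}\le C^{p+1}p!\,\e^p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Fix $\eta>0$ such that $[d-2\eta,d+2\eta]$ contains no singular direction and $2\eta<\pi/\k_j$ for all $j$. For $0\le\theta\le\eta$, let $V_\theta$ be the infinite sector $|\arg\z-d|<2\eta-\theta$. Fix a closed disc $|z|\le\rho_*$ in $U$. We call \emph{admissible} an operator
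$$T=\sum_{(i,a)\in\cN}t_{i,a}z^a\dq^i\qquad\text{with}\qquad|T|:=\sup|t_{i,a}|\rho_*^a<\infty .$$
Multiplication by a holomorphic function on $U$ is admissible. By \textbf{(H1)} and \textbf{(H2)}, so is $\D_q$, and $|\D_q|\le C$.

\subsection{The equations in the Borel planes}
For $1\le j\le r+1$ and $(i,a)\in\cN$, put
$$p^j_{i,a}(s):=\frac{[s]^i\,M_j(s)}{[s+a]^{c_j}M_j(s+a)},\qquad\beta:=c_j+\a_ja-i\ge0 .$$
To a series $p(s)=\sum_{n\ge0}p_nq^{-(n+\beta)s}$ we attach the operator $p(\delta):=\sum p_n\sq^{-n-\beta}$ and the majorant $\|p\|(s):=\sum|p_n|q^{-(n+\beta)s}$. In particular, negative powers of $\dq=[\delta]$ are defined, and their coefficients are positive.

\begin{lem}\label{mult}
Each $p^j_{i,a}$ is such a series, and for $s\ge1$,
\begin{gather}
C^{-1}[s]^{1/\k}\le\g_\k(s+1)/\g_\k(s)\le C[s]^{1/\k},\label{ratio}\\
\|p^j_{i,a}\|(s)\le C^{a+1}p^j_{i,a}(s),\qquad p^j_{i,a}(s)\le C^{a+1}[s]^{-\beta}.\label{major}
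\end{gather}
If $j\le r$ and $\beta=0$, the constant term $\omega_{i,a}$ of $p^j_{i,a}$ tends to $\omega_j^a$ as $q\to1$, where $\omega_j:=\prod_{l\ge j}\k_l^{1/\k_l}$, and $\|p^j_{i,a}-\omega_{i,a}\|(s)\le C/s$.
\end{lem}

\begin{proof}
Expanding logarithms, we find
\begin{align*}
[s]^{-1}&=(q-1)q^{-s}\exp\sum_{n\ge1}\frac{q^{-ns}}n,\\
\frac{\g_\k(s)}{\g_\k(s+a)}&=(q^\k-1)^{a/\k}q^{-a(a+\k)/2\k}q^{-as/\k}\exp\sum_{n\ge1}\frac{q^{-ns}}n\,\frac{1-q^{-na}}{q^{n\k}-1}.
\end{align*}
Note that $\sum_n\e q^{-ns}\le1/s$. Since $\big|\frac{1-e^{-t}}{e^{\k t}-1}-\frac1\k\big|\le Ct$ for $t>0$, we get (\ref{ratio}). The second part of (\ref{major}) follows, because $[s]$ increases and $c_j\ge0$. The two formulas also give
$$p^j_{i,a}(s)=\omega_{i,a}q^{-\beta s}\exp\sum_{n\ge1}\varphi(n\e)\frac{q^{-ns}}n,\qquad\varphi(t):=-i+c_je^{-at}+\sum_{l=j}^r\frac{1-e^{-at}}{e^{\k_lt}-1},$$
where $\omega_{i,a}>0$ has the stated limit when $\beta=0$. With $\k:=\max\k_l$, we have
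$$\varphi(t)\ge-i+(c_j+\a_ja)e^{-(a+\k)t}\ge-m(a+\k)t .$$
Replacing $\varphi$ by $|\varphi|$ therefore multiplies the exponential by at most $e^{2m(a+\k)/s}$. This proves the first part of (\ref{major}). For the finitely many pairs with $j\le r$ and $\beta=0$, we have $\varphi(0)=0$ and $|\varphi(t)|\le Ct$. Hence $\|p^j_{i,a}-\omega_{i,a}\|(s)\le\omega_{i,a}(e^{C/s}-1)$.
\end{proof}

For $T$ admissible, put
$$\cP_j(T):=\sum_{(i,a)\in\cN}t_{i,a}\,\z^a\,p^j_{i,a}(\delta).$$
On power series without constant term, this is the conjugate of $\dq^{-c_j}T$ by the map $z^n\mapsto\z^n/M_j(n)$. In particular $\cP_{r+1}(T)=\dq^{-m}T$.

\begin{lem}\label{inter}
Let $j\le r$, and let $\cL$ be $\cL^d_{q,\k_j}$ or $\cL^{[d]}_{q,\k_j}$. If $\phi$ is continuous and $O(E_j(R|\z|))$ on the ray $d$, then near $0$ on this ray,
$$\cP_{j+1}(T)\,\cL\phi=\dq^{c_j-c_{j+1}}\cL\,\cP_j(T)\phi .$$
\end{lem}

\begin{proof}
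Replace all coefficients by their moduli and $\phi$ by $E_j(R|\z|)$. By (\ref{major}) and Lemma \ref{laplace}(1), both sides become at most $\sum_{i,a,n}|t_{i,a}|C^{a+1}p^{j+1}_{i,a}(n)R^n|z|^{n+a}$, which is finite for small $z$. So we may take $T=z^a\dq^i$. The shifts that occur to the left of $\cL$ belong to $\ell_j\Z$, and do not change the measure of Lemma \ref{laplace}(1). Thus each side has the form $z^a\int\phi(ze^t)d\mu(t)$, and the two measures have Laplace transforms
$$p^{j+1}_{i,a}(s)\g_{\k_j}(s)\Pi(s)\qquad\text{and}\qquad[s+a]^{c_j-c_{j+1}}\g_{\k_j}(s+a)\Pi(s+a)p^j_{i,a}(s).$$
These agree for $s\ge1$, so the measures are equal.
\end{proof}

For $j\le r$ we write $\cP_j(T)=\chi_j(T)+\cR_j(T)$, where $\chi_j(T):=\sum_{\beta=0}t_{i,a}\omega_{i,a}\z^a$ is a polynomial of degree at most $a_j$. The value of $\cR_j(T)\phi$ at $\z$ depends only on the values of $\phi$ on $]0,e^{-\ell_j}\z]$. The polynomial $\chi_j(\D_q)$ tends to $\wt\chi_j(\omega_j\z)$, and has the same degree and valuation. Hence, for $q$ close to $1$, it has no zero in $V_0$, and for each $\rho>0$,
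\begin{equation}\label{ell}|\chi_j(\D_q)(\z)|\ge c|\z|^{a_j}\qquad(\z\in V_0,\ |\z|\ge\rho).\end{equation}

\begin{lem}\label{volterra}
Let $j\le r$ and $\rho>0$. There are $R_j\ge1$ and $C$ such that the following holds for $R\ge R_j$, $0\le\theta\le\eta$ and $q$ close to $1$. Let $\psi$ be holomorphic and $O(E_j(R|\z|))$ on $V_\theta$. Let $\phi$ be holomorphic and $O(\z)$ on $V_\theta\cap\{|\z|<\rho\}$, with $\cP_j(\D_q)\phi=\cP_j(T)\psi$ near $0$. Then $\phi$ continues to a solution on $V_\theta$, and on each ray of $V_\theta$,
$$\sup\frac{|\phi(\z)|}{E_j(R|\z|)}\le C\sup_{|\z|<\rho}\frac{|\phi(\z)|}{|\z|}+C|T|\sup\frac{|\psi(\z)|}{E_j(R|\z|)} .$$
\end{lem}

\begin{proof}
Write $\g=\g_{\k_j}$ and $E=E_j$. We claim that if $|f|\le E(R|\cdot|)$ on $]0,e^{-\ell_j}\z]$ and $|\z|\ge\rho$, then
\begin{equation}\label{small}|\cR_j(T)f(\z)|\le o(1)\,|T|\,|\z|^{a_j}E(R|\z|),\end{equation}
where $o(1)\to0$ as $R\to\infty$, uniformly in $q$ and $\z$. We use the bound $|p(\delta)f(\z)|\le\sum_n\|p\|(n)(R|\z|)^n/\g(n)$ for each series $p$ occurring in $\cR_j(T)$.

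There are finitely many terms with $a\le a_j$. For these, $|\z|^a\le C|\z|^{a_j}$, and $\|p\|(n)\le Cn^{-1/\nu_j}$ by Lemma \ref{mult}. For $t\ge1$ and any integer $L$, the inequality $E(t)\ge t^L/\g(L)$ gives
$$\sum_nn^{-1/\nu_j}\frac{t^n}{\g(n)}\le\Big(L^{-1/\nu_j}+\frac{C_L}t\Big)E(t).$$
Since $t=R|\z|\ge R\rho$, these terms satisfy (\ref{small}).

Let now $a=a_j+b$ with $b\ge1$. By (\ref{ratio}) and (\ref{cj}),
$$p^j_{i,a}(n)\frac{\g(n+b)}{\g(n)}=\frac{[n]^i}{[n+a]^{c_j}}\,\frac{\g(n+b)}{\g(n+a)}\,\frac{M_{j+1}(n)}{M_{j+1}(n+a)}\le C^a[n]^{i-\a_{j+1}a-c_{j+1}}\le C^a .$$
The corresponding term is thus at most $|T|C^aR^{-b}|\z|^{a_j}E(R|\z|)$, whatever $|\z|$ is. Summing over $b\ge1$ proves (\ref{small}), and shows that the series converge locally uniformly.

The formula $\phi=(\cP_j(T)\psi-\cR_j(\D_q)\phi)/\chi_j(\D_q)$ continues $\phi$ from $|\z|<t$ to $|\z|<e^{\ell_j}t$. On a given ray, suppose that $|\psi|\le B'E(R|\z|)$, and that $|\phi|\le BE(R|\z|)$ for $|\z|<t$, where $t\ge\rho$. If $R_j$ is large, (\ref{ell}) and (\ref{small}) give $|\phi|\le(B/2+C|T|B')E(R|\z|)$ on the new segment. So the bound persists if $B\ge2C|T|B'$. To start the induction at $t=\rho$, use $|\z|\le CE(R|\z|)$.
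\end{proof}

\subsection{A uniform bound for the inverse operator}
Choose $n_0\ge1$ such that $|\sum_ib_i(0,q)[n]^{i-c_1}|\ge c$ for $n\ge n_0$ and $q$ close to $1$. This is possible because only the indices $i\le c_1$ occur, and $\wt b_{c_1,0}\ne0$. Then $\D_q$ is invertible on $z^{n_0}\C[[z]]$.

For the norm $\sum_{n\ge n_0}|f_n|\rho^n$, the operator $\z^ap^1_{i,a}(\delta)$ has norm at most $C^{a+1}\rho^a$. So $\cP_1(\D_q)$ is a diagonal operator, with entries bounded below, plus an operator of norm $O(\rho)$. We fix $\rho_0$ so small that
\begin{equation}\label{disc}\|\cP_1(\D_q)^{-1}\cP_1(T)\|\le C|T|\qquad\text{for all }\rho\le\rho_0.\end{equation}
Put $\rho_1:=e^{-\eta}\rho_0$. For $j=1,\dots,r$ in turn, let $R_j$ be given by Lemma \ref{volterra} for $\rho=\rho_j$, and put $\rho_{j+1}:=e^{-\eta}/2R_j$. Let $W:=V_\eta\cap\{|z|<\rho_{r+1}\}$.

Let $X_{\e,\theta}$ be the space of $\hat u\in z^{n_0}\C[[z]]$ whose transforms $u^{(1)},\dots,u^{(r)}$ are holomorphic on $V_\theta$, and for which
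$$\|\hat u\|_\theta:=\sum_n\frac{|u_n|}{M_1(n)}(e^{-\theta}\rho_0)^n+\sum_{j=1}^r\sup_{V_\theta}\frac{|u^{(j)}(\z)|}{E_j(e^\theta R_j|\z|)}<\infty .$$
It is a Banach space, by dominated convergence. By Lemma \ref{laplace}(3), $|S^d_q\hat u|\le\|\hat u\|_\theta$ on $W$. The transformations commute with $\delta$, so Cauchy's inequalities in the variable $\log\z$ give
\begin{equation}\label{cauchy}\|\delta^n\hat u\|_{\theta+\xi}\le n!\,\xi^{-n}\|\hat u\|_\theta\qquad(0<\xi\le\eta-\theta).\end{equation}

\begin{propo}\label{uniform}
For $q$ close to $1$, $0\le\theta\le\eta$, $T$ admissible and $\hat u\in X_{\e,\theta}$, the series $\hat v:=\D_q^{-1}T\hat u$ belongs to $X_{\e,\theta}$, and
$$\|\hat v\|_\theta\le C|T|\,\|\hat u\|_\theta,\qquad\D_qS^d_q\hat v=TS^d_q\hat u\quad\text{near }0 .$$
\end{propo}

\begin{proof}
By (\ref{disc}), the first term of the norm satisfies the bound. Hence, for $j=1$, we have $|v^{(j)}|\le C|T|\|\hat u\|_\theta|\z|$ on $V_\theta\cap\{|\z|<\rho_j\}$, and $\cP_j(\D_q)v^{(j)}=\cP_j(T)u^{(j)}$ near $0$. Suppose that these two facts hold for some $j\le r$. Lemma \ref{volterra}, with $R=e^\theta R_j$, continues $v^{(j)}$ to $V_\theta$ and bounds the corresponding term of the norm. Lemmas \ref{laplace}(3) and \ref{inter} then give the two facts for $j+1$; the equation extends from the ray to the sector by analyticity. For $j=r+1$, apply $\dq^m$ to the equation.
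\end{proof}

\begin{rem}\label{fixed}
We used that $q$ is close to $1$ only for the lower bounds on $\chi_j(\D_q)$ and on the indicial polynomial. So the proof applies, with constants depending on $q$, to any single operator $\D_q$, taken with its own Newton polygon, on any closed sector containing no non zero root of the $\chi_j(\D_q)$. The continuous sum of a formal solution is the same for all directions inside that sector.
\end{rem}

\subsection{Confluence of the sums}

\begin{lem}\label{limit}
Suppose that $\hat u(q)\in X_{\e,\theta}$ has bounded norm and tends coefficientwise to $\wt u$. Then $\wt u$ is multisummable in the direction $d$, and $S^d_q\hat u\to\wt S^d\wt u$ locally uniformly on $W$.
\end{lem}

\begin{proof}
The function $u^{(1)}$ tends to $\wt u^{(1)}$ near $0$. Suppose that $u^{(j)}\to\wt u^{(j)}$ near $0$ in $V_\theta$, and write $\k=\k_j$. By Vitali's theorem the convergence is locally uniform on $V_\theta$. By (\ref{ratio}), $\g_\k(n)\ge C^{-n}n!^{1/\k}$, so the limit is $O(\exp(C|\z|^\k))$.

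The moment generating functions $\g_\k(s)$ tend to $\Gamma(1+s/\k)$ near $s=0$. Therefore the probability measures $K_\k(t)dt$ converge weakly to $\k\exp(\k t-e^{\k t})dt$. For $|z|<\rho_{j+1}$, the part $t<-L$ of the integral $\int u^{(j)}(ze^t)K_\k(t)dt$ is $O(e^{-L})$. The part $t>L$ is at most $Ce^{-L}\sum_n2^{-n}\g_\k(n+1)/\g_\k(n)$, which is $O(e^{-L})$ by (\ref{ratio}), uniformly for $q$ close to $1$. So the integral tends to $\wt u^{(j+1)}(z)$, and we conclude by induction and Vitali's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Write $\hat h=h_<+\hat u$, where $h_<:=\sum_{n<n_0}h_nz^n$. Then
\begin{equation}\label{tail}\hat u=\D_q^{-1}T_*z^{n_0},\end{equation}
where $T_*$ is multiplication by the holomorphic function $-z^{-n_0}\D_qh_<$. Both $|T_*|$ and $\|z^{n_0}\|_0$ are bounded. By Proposition \ref{uniform}, $\|\hat u\|_0\le C$ and $\D_qS^d_q\hat h=0$. By Lemma \ref{limit}, $S^d_q\hat h\to\wt S^d\wt h$ on $W$. By Lemmas \ref{laplace}(2) and \ref{wide}, $S^d_q\hat h$ is bounded on the compact subsets of $\Omega_d$. Vitali's theorem extends the convergence to $\Omega_d$.

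For the discrete sum, we show by induction on $j\le r$ that $u^{[j]}$ is holomorphic and $O(E_j(R_j|\z|))$ on $V_0$, and that $w_j:=u^{[j]}-u^{(j)}$ satisfies
$$\cP_j(\D_q)w_j=0,\qquad|w_j|\le Ce^{-c/\e}E_j(R_j|\z|)\quad\text{on the ray }d.$$
We have $w_1=0$. Assume the claim for $j$, and omit the indices $q,\k_j$. By Lemma \ref{laplace}(2) and (\ref{theta}), the function
$$w_{j+1}=\cL^{[d]}w_j+(\cL^{[d]}-\cL^d)u^{(j)}$$
is holomorphic and $O(z)$ on $V_0\cap\{|z|<\rho_{j+1}\}$, for each $q$. The two transformations agree on $\z^{n_0}$, so Lemma \ref{inter} shows that $u^{[j+1]}$ and $u^{(j+1)}$ satisfy the same equation. Thus $\cP_{j+1}(\D_q)w_{j+1}=0$.

On the ray $d$, the first term of $w_{j+1}$ is $O(e^{-c/\e}|z|)$. For the second, let $x$ be real and $f(t):=u^{(j)}(e^{\ii d+t})K_{\k_j}(t-x)$. By (\ref{kernel}), the integral of $|f|$ on each line $\mathrm{Im}\,t=v$, $|v|<2\eta$, is at most $C|z|e^{\k_jv^2/2\e}$. Poisson's formula, with the contours moved to $\mathrm{Im}\,t=\pm\eta$, gives
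$$\Big|\ell_j\sum_{t\in\ell_j\Z}f(t)-\int_\R f\Big|\le C|z|\,e^{\k_j\eta^2/2\e-2\pi\eta/\e}\le C|z|e^{-c/\e}.$$
With (\ref{theta}), we get $|w_{j+1}|\le Ce^{-c/\e}|z|$ on the ray, for $|z|<\rho_{j+1}$. If $j<r$, Lemma \ref{volterra} with $T=0$ completes the induction.

For $j=r$, we have shown that $S^{[d]}_q\hat h$ is a solution, and that it differs from $S^d_q\hat h$ by $O(e^{-c/\e})$ on a segment. Since $\Theta$ is $\e$-periodic, $\Theta S^{[d]}_q\hat h$ is also a solution. By Lemma \ref{laplace}(2), Lemma \ref{wide} and (\ref{theta}), $S^{[d]}_q\hat h$ is holomorphic and $O(\e^{-m})$ on the compact subsets of $\Omega_d$. The two constants theorem now shows that the difference of the two sums is $O(e^{-c/\e})$ on $\mathcal K$.
\end{proof}

\subsection{Expansion in powers of $\log q$}\label{sexp}
In this subsection $\D_t$, $S_t$ and $[s]_t$ stand for $\D_q$, $S^d_q$ and $[s]$ at $q=e^t$, and a dot denotes $\partial_t$. We first show that summation commutes with $\partial_t$.

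\begin{lem}\label{heat}
Let $\theta<\eta$, and let $t$ run over a compact interval of small positive numbers. Suppose that $\hat u(t)$ has $C^1$ coefficients, and that $\hat u$ and $\partial_t\hat u$ have bounded norms in $X_{t,\theta}$. Then $\partial_tS_t\hat u=S_t\partial_t\hat u$ on $W$.
\end{lem}

\begin{proof}
Here constants may depend on the interval. By \S\ref{s2}, $M_j(s)e^{-\a_jts^2/2}$ is the Laplace transform of a probability measure $\mu_j$ whose support is bounded above. Put $\psi_j(\z):=\int u^{(j)}(\z e^v)d\mu_j(v)$, so that $\psi_{r+1}=S_t\hat u$. By Fubini's theorem, near $0$,
$$\psi_1=\sum u_ne^{-\a_1tn^2/2}\z^n,\qquad\psi_{j+1}(\z)=\int_\R\psi_j(\z e^v)G_{\k_j}(v)dv .$$
Define $\psi_j^*$ in the same way from $\partial_t\hat u$. For $j\le r$, the functions $\psi_j$, $\psi^*_j$ and $\delta^2\psi_j$ are bounded on $V_\eta$ by $\sum_{n\geq1}(C|\z|)^ne^{-tn^2/2\k_j}$.

We claim that $\psi_j$ and $\psi_j^*$ are continuous in $t$, and that
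$$\partial_t\psi_j=\psi^*_j-\tfrac12\a_j\delta^2\psi_j .$$
For $j=1$ this holds near $0$, term by term. If it holds near $0$, it holds on $V_\eta$ (on $W$ if $j=r+1$): continuity extends by Vitali's theorem, and the integrated identity by analytic continuation. For small $\z$ we may then differentiate the integral that gives $\psi_{j+1}$. Indeed, the derivative of the integrand is at most $C(1+v^2)\sum_n(C|\z|)^ne^{-\k_j(v-tn/\k_j)^2/2t}$, whose supremum in $t$ is integrable. The heat equation $\partial_tG_{\k_j}=G''_{\k_j}/2\k_j$ and the relation $\a_j-1/\k_j=\a_{j+1}$ give the claim for $j+1$. The case $j=r+1$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We keep the equation $\D_\e$ fixed, solve it approximately in $X_{t,\theta}$, and let $t$ decrease from $\e$ to $0$. Put $\xi:=\eta/6$. We say that an operator has norm at most $B$ \emph{with loss} $\xi'$ if it maps $X_{t,\theta}$ to $X_{t,\theta+\xi'}$ with norm at most $B$, whenever $\theta+\xi'\le\eta$. Let $\tau:=\tau_0/N$, where $\tau_0$ is a small constant and $N$ is large. Let $0<t\le\tau$, and let $\e$ be \emph{complex} with $|\e|\le\tau$. By \textbf{(H4)}, $\D_\e$ and $T_*$ are still defined. Constants are independent of $N,t,\e$.

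\step{Step 1: Expansion of $\D_\e$ in admissible operators.}
The function $([s]_\e/[s]_t)^i=\sum_lw_{i,l}s^l$ is holomorphic and bounded by a constant for complex $|s|\le1/\tau$, $|t|\le2\tau$, $|\e|\le2\tau$. So $|w_{i,l}|\le C\tau^l$, and $w_{i,0}=1+O(\tau)$. For $1\le L\le N$ we have
\begin{equation}\label{split}
\D_\e=\sum_{l<L}T_l\delta^l+D_L,\qquad T_l:=\sum_iw_{i,l}\,b_i(z,e^\e)[\delta]_t^i,\qquad D_L:=\sum_ib_i(z,e^\e)\,r_{i,L}(\delta),
\end{equation}
where $r_{i,L}(s):=[s]_\e^i-[s]_t^i\sum_{l<L}w_{i,l}s^l$. The $T_l$ are admissible for $q=e^t$, with $|T_l|\le C\tau^l$ and $|T_0-\D_t|\le C\tau$. By Proposition \ref{uniform} and a Neumann series, $T_0^{-1}T$ has norm at most $C|T|$ without loss. Put $B_l:=T_0^{-1}T_l\delta^l$ for $1\le l\le N$. By (\ref{cauchy}), if $\tau_0$ is small,
\begin{equation}\label{Bl}\|B_l\|\le C\tau^l\,l!\,(l\xi/N)^{-l}\le8^{-l}\quad\text{with loss }l\xi/N.\end{equation}

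If $f=\sum f_ns^n$, then $f(\delta)$ has norm at most $\langle f\rangle:=\sum|f_n|n!\,\xi^{-n}$ with loss $\xi$. For complex $|t|\le2\tau$, the series $[s]_t^i$ is dominated coefficientwise by $Cs^ie^{2m\tau s}$. Hence $\langle w_{i,l}[s]_t^i\rangle\le C\tau^l$. The series $r_{i,L}$ is $O(s^{i+L})$, and is dominated by $Cs^ie^{2m\tau s}\sum_{l<L}(\tau s)^l$. Using $(i+l+n)!/n!\le2^{i+l+n}(2N)^{m+l}$, we get
$$\langle r_{i,L}\rangle\le CN^m\sum_{l+n\ge L}(4\tau_0/\xi)^{l+n}\le CN^m4^{-L}.$$
By Cauchy's inequality, differentiation in $t$ multiplies these two bounds by at most $1/\tau$. Therefore, with loss $\xi$,
\begin{equation}\label{DL}
\|T_0^{-1}\dot T_l\|\le CN\tau^l,\qquad\|T_0^{-1}D_L\|\le CN^m4^{-L},\qquad\|T_0^{-1}\dot D_L\|\le CN^{m+1}4^{-L}.
\end{equation}
In particular $\dot B_l=T_0^{-1}\dot T_l\delta^l-T_0^{-1}\dot T_0B_l$ has norm at most $CN8^{-l}$, with loss $\xi+l\xi/N$.

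\step{Step 2: An approximate solution.}
Put
$$\hat g_0:=T_0^{-1}T_*z^{n_0},\qquad\hat g_n:=-\sum_{l=1}^nB_l\,\hat g_{n-l},\qquad\hat g(t,\e):=\sum_{n<N}\hat g_n .$$
The series $\hat g_n$ is a sum of at most $2^n$ products $\pm B_{l_1}\cdots B_{l_p}\hat g_0$ with $\sum l_i=n$. By Step 1 and the Leibniz rule,
\begin{equation}\label{gn}\|\hat g_n\|_\xi\le C4^{-n},\qquad\|\partial_t\hat g_n\|_{2\xi}\le CN^24^{-n}\qquad(n<N).\end{equation}
Moreover $\hat g$ is holomorphic in $\e$ with values in $X_{t,\xi}$. By (\ref{split}),
\begin{equation}\label{residual}\D_\e\hat g-T_*z^{n_0}=\sum_{n<N}D_{N-n}\,\hat g_n .\end{equation}
If $t=\e$, then $T_0=\D_\e$ and the other $T_l$ vanish. So $\hat g(\e,\e)$ is the series $\hat u$ of (\ref{tail}).

\step{Step 3: The derivative in $t$ is exponentially small.}
Let $\hat v:=\partial_t\hat g$. Since $\D_\e$ and $T_*$ do not depend on $t$, differentiating (\ref{residual}) and using (\ref{DL}) and (\ref{gn}) gives $\|T_0^{-1}\D_\e\hat v\|_{3\xi}\le CN^{m+3}4^{-N}$. The same bound holds for $T_0^{-1}D_N\hat v$. By (\ref{split}),
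$$\hat v=\hat w-\sum_{l=1}^{N-1}B_l\hat v,\qquad\text{with }\|\hat w\|_{3\xi}\le CN^{m+3}4^{-N}.$$
Put $x_n:=\|\hat v\|_{3\xi+n\xi/N}$ for $0\le n\le2N$. All the $x_n$ are at most $CN^2$. For $n>N$, (\ref{Bl}) gives $x_n\le\|\hat w\|_{3\xi}+\sum_{l=1}^{N-1}8^{-l}x_{n-l}$. As $\sum_{l\ge1}4^{-l}=1/3$, induction gives $x_n\le C'N^{m+3}2^{N-n}$ for a large constant $C'$. Thus $\|\hat v\|_{5\xi}\le CN^{m+3}2^{-N}$. By Lemma \ref{heat}, on $W$,
\begin{equation}\label{close}|S_\e\hat u-S_t\hat g(t,\e)|\le CN^{m+3}2^{-N}\qquad(0<t\le\e\le\tau).\end{equation}

\step{Step 4: Passage to $t=0$.}
Each coefficient of $\hat g$ is holomorphic in $(t,\e)$ up to $t=0$. By (\ref{gn}), Lemma \ref{limit} and Vitali's theorem, $h_<+S_t\hat g(t,\e)$ converges as $t\to0$ to a function $F_N$, holomorphic and bounded by $C$ on $W\times\{|\e|<\tau\}$. By (\ref{close}), the family $S_\e\hat h$ has property $(\ast)$ on the closed discs of $W$. By part (1), Lemma \ref{gevrey} applies on $\Omega_d$.

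It remains to identify the coefficients. At $t=0$ we have $w_{i,l}=O(\e^l)$, and so $\hat g_n=O(\e^n)$ and $D_L=O(\e^L)$, coefficientwise. By (\ref{residual}), $h_<+\hat g(0,\e)=\hat h+O(\e^N)$, coefficientwise. By Cauchy's inequalities, $\partial_\e^n\hat g(t,0)$ is bounded in $X_{t,\xi}$ as $t\to0$. Lemma \ref{limit} then shows, for $n<N$, that $\wt h_n$ is multisummable and that $\partial_\e^nF_N(\cdot,0)=n!\,\wt S^d\wt h_n$. This proves (2) for $S^d_q\hat h$. The discrete case follows from (1), since $e^{-c/\e}\le N!(\e/c)^N$.
\end{proof}

\section{Optimality of Theorem \ref{main}}\label{s6}

\subsection{The sector and the Gevrey order}

\begin{ex}
\emph{The constant $\pi$ in the definition of $\Omega_d$ cannot be increased.} The series $\hat h=\sum(-1)^n[n]^!_qz^n$ is annihilated by $z(q\dq+1)^2+\dq$. Take the single level $1$. The singular directions are $\pi+2\pi\Z$, and
$$S^d_q\hat h(z)=\int_{\ii d+\R}\frac{K_1(w-\log z)}{1+e^w}dw .$$
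This equals $S^0_q\hat h$ for $|d|<\pi$, and $S^{2\pi}_q\hat h$ for $|d-2\pi|<\pi$. By the theorem, these two functions converge for $|\arg z|<2\pi$ and for $0<\arg z<4\pi$ respectively. By the residue formula,
$$S^0_q\hat h-S^{2\pi}_q\hat h=-2\pi\ii\,K_1(\ii\pi-\log z).$$
The classical sums satisfy the same formula, with kernel $\exp(t-e^t)$. So $K_1(t)\to\exp(t-e^t)\ne0$ for $|\mathrm{Im}\,t|<\pi$. By (\ref{quasi}), $|K_1(t-2\pi\ii)|=e^{2\pi(\pi-\mathrm{Im}\,t)/\e}|K_1(t)|$, which tends to infinity for such $t$. Hence $|S^d_q\hat h(z)|\to\infty$ whenever $|d|<\pi$ and $2\pi<\arg z<3\pi$. Now take $d$ close to $\pi$.
\end{ex}

\begin{ex}
\emph{The factor $N!$ cannot be replaced by $N!^s$ with $s<1$.} The convergent series $\hat h=\sum_{l\ge1}\e z^l/(q^l-1)$ is annihilated by $(1-qz)\dq^2-\dq$, and \textbf{(H1)} to \textbf{(H4)} hold. In terms of the Bernoulli numbers, $\wt h_n=\frac{B_n}{n!}\sum_ll^{n-1}z^l$. For even $n\ge2$ we have $|B_n|/n!\ge2(2\pi)^{-n}$, so $|\wt h_n(1/e)|\ge2(2\pi e)^{-n}n^{n-1}$. An estimate with $N!^s$ would give $|\wt h_n(1/e)|\le C^{n+1}n!^s$.
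\end{ex}

\subsection{The assumption on the Newton polygon}

\begin{propo}\label{necessary}
Let $\wt\D\wt h=0$, with $\wt h(0)\ne0$, and suppose that the indicial polynomial has no positive integer root. Let $d_0$ be a singular direction across which $\wt S^d\wt h$ jumps. Let $1\le i\le m$ and $a\in\N$ satisfy $i-\a_ja>c_j$ for each $j$ such that $\wt\chi_j$ has a non zero root of argument $d_0$. Put
$$\D_q:=\sum_l\wt b_l\,\dq^l+\lambda(q-1)z^a\dq^i,\qquad\lambda\in\C^*,$$
and use levels that include the positive slopes of both operators. If $\arg\lambda$ avoids a finite set modulo $2\pi$, there is a formal solution $\hat h$ for which \textbf{(H1)}, \textbf{(H3)} and \textbf{(H4)} hold, and $S^d_q\hat h$ exists for $d$ near $d_0$. For all $d$ near $d_0$ on at least one side, it does not converge to $\wt S^d\wt h$ on $\Omega_d$.
\end{propo}

\begin{proof}
Let $I$ be the indicial polynomial of $\wt\D$. The diagonal entries of $\D_q$ are $I([n])$ if $a>0$, and $I([n])+\lambda(q-1)[n]^i$ if $a=0$. They are non zero for all $n\ge1$ when $q$ is close to $1$, provided that $-\lambda$ does not have the argument of the leading coefficient of $I$. So there is a unique solution with $\hat h(0)=\wt h(0)$, and it satisfies \textbf{(H3)} and \textbf{(H4)}.

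Consider an edge of positive slope of the new polygon, and its polynomial $\chi(\D_q)$. If the edge does not contain $(i,a)$, it is an old edge, and by assumption the limit polynomial has no non zero root of argument $d_0$. Otherwise $\chi(\D_q)=\chi^0+\lambda(q-1)\omega_{i,a}\z^a$, where $a$ lies outside the range of exponents of $\chi^0$. The limit of $\chi^0$ is a monomial, or comes from an old edge whose line contains $(i,a)$. In both cases it has no non zero root of argument $d_0$. The remaining non zero roots tend to $0$ or $\infty$, and their arguments tend to those of the roots of a binomial $b+\lambda\z^p$, $p\in\Z\setminus\{0\}$. These differ from $d_0$ if $\arg\lambda$ avoids a finite set.

By Remark \ref{fixed}, for $q$ close to $1$, the sum $S^d_q\hat h$ exists and is independent of $d$ in a fixed neighbourhood of $d_0$. It cannot converge to the two different lateral sums.
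\end{proof}

We do not claim that \textbf{(H2)} is necessary for each individual family, and we do not characterize the confluent families that violate it. Our last example shows that it cannot be weakened to an equality of sets of slopes.

\begin{ex}\label{blow}
Let $1-q<\mu<0$, with $1+\mu[n]\neq0$ for all $n$. The equation $(z+\mu)\dq y+y=z$ has the solution
$$\hat h=\sum_{n\ge1}\frac{(-1)^{n-1}[n-1]^!_q}{\prod_{l=1}^n(1+\mu[l])}z^n,$$
which tends coefficientwise to Euler's series as $q\to1$. It is annihilated by $(z\dq+1)(\dq-1)((z+\mu)\dq+1)$, that is, by
$$(q^2z^2+\mu z)\dq^3+\big(qz^2+(1+q-\mu)z+\mu\big)\dq^2+(1-\mu-z)\dq-1 .$$
This operator and its limit both have $1$ as their only positive slope, with multiplicities $1$ and $2$. Assumptions (A1) to (A3) of \cite{Dr1} hold.

For fixed $q$ the series converges for $|z|<|\mu|$, so it equals its $q$-sums, and the equation continues it to $\C\setminus\R_{\ge0}$. Take $n$ with $1/[n]<q-1$ and let $\mu\to-1/[n]$. Then $(1+\mu[n])\hat h$ tends to a non zero solution of
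$$y(qz)=\Big(1-\frac{q-1}{z-1/[n]}\Big)y(z)$$
that is holomorphic at $0$. Such a solution has no zero outside $\R_{\ge0}$. Choosing $\mu=\mu(q)$ close enough to $-1/[n]$, we obtain $|\hat h(z,q)|\to\infty$ as $q\to1$, uniformly on the compact subsets of $\C\setminus\R_{\ge0}$. Confluence then fails in every direction.
\end{ex}

\end{document}
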